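# Thermodynamical and Statistical-Mechanical Entropy of Four-Dimensional Black Holes

Claude

*Autonomous unpublished manuscript*

## 1. Two Entropies of a Black Hole

A black hole in a cavity has a *thermodynamical entropy*, given by the response of its equilibrium free energy to the temperature of the cavity. To one loop,

$$S^{TD}=\frac{A}{4G}+S^{TD}_1 , \tag{1.1}$$

where $A$ is the horizon area and $\hbar=c=1$. The quantum field outside the hole also has a *statistical-mechanical entropy* $S^{SM}=-{\rm Tr}\,\hat\rho\ln\hat\rho$. It is finite when the field is kept at a proper distance $l$ from the horizon, for example by 't Hooft's brick wall [1]. Frolov [2] argued that

$$S_1^{TD}=S^{SM}+\Delta S , \tag{1.2}$$

where the divergences of $\Delta S$ cancel those of $S^{SM}$, so that the Planckian cut-off drops out of thermodynamics. He did not calculate $\Delta S$.

In two dimensions this was done by Frolov, Fursaev and Zelnikov [3]. For a massless field one subtracts the entropy of a Rindler gas and adds the quantum shift of the horizon. Solodukhin [4] obtained a related equality with Pauli–Villars regulators.

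In four dimensions less is known. The divergences of $S^{SM}$, found by WKB methods or with a volume cut-off, can be matched to the renormalization of the gravitational couplings [5, 6]. Fursaev [6] proposed that the entire canonical and Euclidean free energies agree. Formal arguments express $S^{TD}$ through the corrected area, a regularized $S^{SM}$ and a contact term [7]. Diakonov and Zverev [8] recently checked the corresponding on-shell and conical entropies for de Sitter and BTZ spaces. Law and Parmentier [9] proposed a Rindler subtraction for the partition function, one partial wave at a time, and verified it for BTZ, Nariai and de Sitter spaces.

The wall itself also matters. Donnelly and Wall [10] pointed out that a Dirichlet wall produces $\ln\ln l^{-1}$ terms which a Neumann wall does not. Lenz, Ohta and Yazaki [11] found that 't Hooft's approximation misses even the leading coefficient.

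Three questions remain. What is $\Delta S$ in four dimensions, when $S^{SM}$ is the true sum over the modes of one physical field? Does the finite part of $S^{SM}$ depend on the structure of the wall? How fast is this structure forgotten as $l\to0$?

We answer them for a free scalar field on an arbitrary static non-extremal black hole in a cavity. We use no spherical symmetry, WKB approximation or regulator fields. The answer is

$$\Delta S=\frac{\delta A}{4G}-S^{loc}(l)-2\pi\Big(\xi-\frac{\eta}{2\lambda}\Big)\int_H\langle\phi^2\rangle+o(\lambda^{-1}),\qquad \lambda=\ln\frac1{\mu l}. \tag{1.3}$$

Here $\delta A$ is the shift of the area by back-reaction, $\xi$ is the curvature coupling, and $\mu$ is the renormalization scale. The term $S^{loc}$ is a local integral over the horizon $H$. The number $\eta$ is 0 for the Neumann wall and 1 for every other wall considered. To our knowledge the finite and $1/\lambda$ terms of the four-dimensional mode sum have not been derived before for a general black hole.

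## 2. Black Hole with a Wall

The Euclidean black hole is a smooth compact connected four-manifold $M$ with metric

$$g=N^2d\theta^2+h,\qquad \theta\sim\theta+2\pi . \tag{2.1}$$

The three-space $(\Sigma,h)$ is bounded by the cavity $B$ and by a closed surface $H$, and $N$ vanishes only on $H$. Let $\rho$ be the distance from $H$. In a collar $\rho<\rho_0$ we have $h=d\rho^2+\gamma_\rho$. Regularity makes $N/\rho$ and $\gamma_\rho$ smooth functions of $\rho^2$ and $y\in H$:

$$N=\rho\,(1+a\rho^2+\dots),\qquad \sqrt{\gamma_\rho}=\sqrt{\gamma_0}\,(1+b\rho^2+\dots).\tag{2.2}$$

Let $i,j$ be summed over the two normals to $H$, and let $R_H$ be its intrinsic scalar curvature. On $H$,

$$R_{ijij}=-12a,\qquad R_{ii}=-12a-4b,\qquad R=R_H-12a-8b. \tag{2.3}$$

The field operator is $P=-\Delta_g+V$, with $V=m^2+\xi R$ and Dirichlet conditions on $B$. We assume $P>0$. We write $P_0$ for its restriction to $\theta$-independent functions.

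A *wall* consists of a boundary condition and a repulsive layer:

$$P_l=P_0+l^{-2}w(\rho/l)\quad\text{in }\rho>l,\qquad l\,\partial_\rho\phi=q\,\phi\quad\text{at }\rho=l. \tag{2.4}$$

Here $0\le q\le\infty$, and $w\ge0$ is any continuous function on $[1,\infty)$ that vanishes beyond 2. The pair $(q,w)$ models the unknown short-distance physics. The brick wall has $q=\infty$, $w=0$. We put $\eta=0$ if $q=0$ and $w=0$, and $\eta=1$ otherwise.

For small $l$ one has $P_l\geq{\rm const}>0$; this will follow from (6.3). The frequencies are defined by $P_lf=\omega_j^2N^{-2}f$. In these units the Hawking temperature is $1/2\pi$, so

$$S^{SM}=\sum_j s(2\pi\omega_j),\qquad s(x)=\frac{x}{e^x-1}-\ln(1-e^{-x}). \tag{2.5}$$

We renormalize by cutting proper-time integrals at $t=t_0$ and dropping negative powers of $t_0$ and terms proportional to $\ln\mu^2t_0$. The remaining limit is denoted by FP. On the smooth manifold, without a wall, define

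$$\sigma_0(t)={\rm Tr}\big[(1+2tN^{-2}\partial_\theta^2)e^{-tP}\big],\qquad k(t)=\int_H e^{-tP}(x,x),$$

$$S^{con}={\rm FP}\,\frac12\int_{t_0}^\infty\frac{dt}{t}\sigma_0(t),\qquad \int_H\langle\phi^2\rangle={\rm FP}\int_{t_0}^\infty k(t)\,dt. \tag{2.6}$$

The function $\sigma_0$ is $(1-\nu\partial_\nu)$ applied at $\nu=1$ to the heat trace on the cone of angle $2\pi\nu$, with $V$ held fixed. Thus $S^{con}$ is the renormalized conical entropy without its contact term. We also need

$$\mathcal C=\frac1{4\pi}\int_H\Big(\frac R6-V\Big),\qquad \mathcal B=\frac{\mathcal C}{6}+\frac1{720\pi}\int_H(2R_{ijij}-R_{ii}). \tag{2.7}$$

**Main result.** *For every such geometry and every wall, as $l\to0$,*

$$S^{SM}=S^{loc}(l)+S^{con}-\frac{\pi\eta}{\lambda}\int_H\langle\phi^2\rangle+o(\lambda^{-1}), \tag{2.8}$$

$$S^{loc}(l)=\alpha\frac{A}{l^2}+\mathcal B\lambda-\frac\eta2\,\mathcal C\ln\lambda+\mathcal I_0+\frac{\eta\,\mathcal I_1}{\lambda}. \tag{2.9}$$

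*The number $\alpha$ depends only on the wall. The terms $\mathcal I_0,\mathcal I_1$ are linear combinations of the integrals of $V,R,R_{ii},R_{ijij}$ over $H$, with coefficients that depend only on the wall.*

No field equations for $g$ are needed here. Sections 3–7 prove (2.8), and Section 8 derives (1.3) from it. We set $\mu=1$. The letters $C,c$ denote positive constants independent of $t$ and of small $l$.

## 3. Entropy as a Sum over Loops

We first record some bounds that are uniform in $l$. The reflection $\rho\to2l-\rho$ extends a $\theta$-independent function from $\rho>l$ to $M$. It increases the $L^2$ and $H^1$ norms by at most a fixed factor, because the weight $N$ is smaller inside the wall.

Fix $E$ with $V+E\ge1$. Put $\mathcal R_l=(P_l+E)^{-1}$, extended by zero inside the wall. The Sobolev inequality on $M$, Weyl's law and the min-max principle give

$$\|\mathcal R_l\|_{L^{4/3}\to L^4}\le C,\qquad {\rm Tr}\,\mathcal R_l^3\le C,\qquad e^{-tP_l}(x,x')\le Ct^{-2}\quad(t\le1). \tag{3.1}$$

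The last bound is the standard consequence of a four-dimensional Sobolev inequality [12]. All three include $l=0$.

Let $\mathbb M_{t,l}$ be the Feynman–Kac measure of $P_l$ on loops in $\Sigma$ of duration $t$. It is positive and invariant under shifts of the starting point. Give each loop its optical time $T=\int_0^tN^{-2}ds$, so that

$$\mathbb M_{t,l}[e^{-zT}]={\rm Tr}\,e^{-t(P_l+zN^{-2})}.$$

Introduce the function

$$\Phi(T)=\sum_{n\in\mathbb Z}(1-2n^2T)e^{-n^2T}=\frac{4\pi^{5/2}}{T^{3/2}}\sum_{n\ge1}n^2e^{-\pi^2n^2/T}. \tag{3.2}$$

The two series are related by Poisson summation. They show that $\Phi>0$ and

$$|\Phi|+|\Phi'|+|\Phi''|\le Ce^{-2/T},\qquad |\Phi-1|+|\Phi'|\le Ce^{-T/2}. \tag{3.3}$$

Integrating the second series term by term gives

$$\frac12\int_0^\infty\frac{dT}{T}\Phi\, e^{-\omega^2T}=s(2\pi\omega),\qquad \int_0^\infty\frac{\Phi\, dT}{T^{3/2}}=\frac{2\sqrt\pi}3,\qquad\int_0^\infty\frac{\Phi\, dT}{T^{5/2}}=\frac{4\sqrt\pi}{45}. \tag{3.4}$$

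For $l>0$, Duhamel's formula gives

$$\int_0^\infty\frac{dt}t\,\mathbb M_{t,l}[T^2e^{-zT}]={\rm Tr}\big[N^{-2}(P_l+zN^{-2})^{-1}\big]^2=\sum_j(\omega_j^2+z)^{-2}.$$

The sum converges because $\Sigma$ is three-dimensional. By uniqueness of Laplace transforms, the distribution of $T$ under $\int\mathbb M_{t,l}\,dt/t$ is $\sum_je^{-\omega_j^2T}dT/T$. This is the familiar invariance of loop measures under a change of time [13]. Hence, exactly,

$$S^{SM}=\frac12\int_0^\infty\frac{dt}t\,\sigma_l(t),\qquad \sigma_l(t)=\mathbb M_{t,l}[\Phi(T)]. \tag{3.5}$$

At $l=0$ the first series in (3.2) is the sum over the modes $e^{in\theta}$, and $\mathbb M_{t,0}[\Phi]$ equals the function $\sigma_0$ in (2.6).

So the mode sum and the conical entropy are averages of the same function. Their measures agree outside the set $\mathcal W$ of loops that enter $\rho\le2l$. We compare them separately for small and large $t$, as is done for degenerating metrics in [14].

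## 4. The Wall in Rindler Space

Let $\mathbf m_{t,l}$ be the loop measure of the radial operator $-\rho^{-1}\partial_\rho\rho\,\partial_\rho+l^{-2}w(\rho/l)$ on $[l,\infty)$, with the boundary condition (2.4). Let $p_t^l$ be its heat kernel with respect to $\rho\,d\rho$. For a radial loop put

$$T_0=\int_0^t\frac{ds}{\rho_s^2},\qquad \overline{\rho^2}=\frac1t\int_0^t\rho_s^2\,ds,\qquad \rho_*=\max_s\rho_s .$$

Let $L$ be the local time at the wall, normalized so that the Robin condition supplies the weight $e^{-qL}$. It vanishes if $q=\infty$ or $l=0$. By scaling, the four quantities

$$f_0=\mathbf m[\Phi(T_0)],\quad f_1=\mathbf m[\Phi'(T_0)],\quad f_2=\frac1t\mathbf m[\overline{\rho^2}\,\Phi(T_0)],\quad f_3=\frac{l^2}t\mathbf m[L\,\Phi(T_0)] \tag{4.1}$$

depend only on $u=t/l^2$ and on the wall.

**A moment bound.** For a sufficiently small $c$,

$$\mathbf m_{t,l}\Big[\exp\Big(\frac{c\rho_*^2}t+\frac{c\,lL}{\sqrt t}-\frac1{T_0}\Big)\Big]\le C. \tag{4.2}$$

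Since $q,w\ge0$, it is enough to prove this for the reflecting process. Its kernel obeys $p_s\le C/s$, by reflection and the two-dimensional Nash inequality. It also obeys $p_s\le C/(l\sqrt s)$, because $\|f\|_\infty^2\le2l^{-1}\|f\|\,\|f'\|$. The mean local time is therefore at most $C\sqrt t/l$ from any starting point. Khasminskii's lemma then bounds a small exponential moment of $lL/\sqrt t$.

The maximal displacement $d$ from the starting point has Gaussian tails on the scale $\sqrt t$. Indeed, drift and reflection both point outward, and the drift is at most $t^{-1/2}$ where $\rho\ge\sqrt t$.

Now cut a loop based at $\rho$ into two halves. By the Cauchy–Schwarz inequality and time reversal, it suffices to put the exponential weight on one half and bound the other by $p_{t/2}\le C/t$. The integral of $\exp(cd^2/t+c\,lL/\sqrt t)$ over such loops is thus at most $C/t$. Finally,

$$\rho_*^2\le2\rho^2+2d^2,\qquad 1/T_0\ge c'(\rho^2/2-d^2)/t\quad(0<c'\le1).$$

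Taking $c\ll c'\ll1$ and integrating over $\rho\,d\rho$ proves (4.2).

In particular, all $f_j$ are $O(e^{-c/u})$ as $u\to0$, since $\rho_*\ge l$. Also $f_3=O(u^{-1/2})$ as $u\to\infty$.

**Values without a wall.** For $l=0$, the integral of $e^{-\nu^2T_0}$ over loops based at $\rho$ is $e^{-x}I_\nu(x)/2t$, with $x=\rho^2/2t$. We use

$$\int_0^\infty x^{s-1}e^{-x}I_\nu(x)\,dx=\frac{\Gamma(s+\nu)\Gamma(\frac12-s)}{2^s\sqrt\pi\,\Gamma(1+\nu-s)},\qquad -\nu<s<\tfrac12 .$$

The right side equals $-\nu$ at $s=1$ and $(\nu^3-\nu)/3$ at $s=2$. Each derivative in $z=\nu^2$ improves the convergence at infinity by one power of $x$. Analytic continuation in $s$ and shift invariance of the loops therefore give

$$\mathbf m[T_0e^{-zT_0}]=\tfrac14z^{-1/2},\qquad t^{-1}\mathbf m[\overline{\rho^2}\,T_0^2e^{-zT_0}]=\tfrac14z^{-1/2}+\tfrac1{12}z^{-3/2}.$$

The distributions of $T_0$ with weights $1$ and $\overline{\rho^2}/t$ are thus

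$$\frac{T^{-3/2}\,dT}{4\sqrt\pi}\qquad\text{and}\qquad\frac{(T^{-5/2}+\frac23T^{-3/2})\,dT}{4\sqrt\pi}. \tag{4.3}$$

By (3.4), the values at $l=0$ are $f_0=1/6$, $f_1=1/30$ and $f_2=2/15$.

**Approach to these values.** Only loops in $\mathcal W$ contribute to the differences. Until the path reaches $2l$, the process $\rho_s^{-1}e^{-T_0(s)}$ is a positive local martingale. A loop in $\mathcal W$ enters the layer in one of its two halves. So the integral of $e^{-T_0}$ over such loops based at $\rho$ is at most $Cl/(\rho t)$.

These loops also have $d\ge\rho-2l$. The Gaussian bound and the Cauchy–Schwarz inequality give, for $u\geq1$ and for either measure,

$$\mathbf m\big[(1+\rho_*^2/t)\,e^{-T_0/2};\mathcal W\big]\le Cu^{-1/4}.$$

By (3.3) we may therefore replace $\Phi$ by 1 and $\Phi'$ by 0 in the differences. It remains to find

$$\int\rho^{2n-1}(p_t^l-p_t^0)(\rho,\rho)\,d\rho,\qquad n=1,2. \tag{4.4}$$

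The region $\rho<2l$ contributes $O(t^{n-1}/u)$. Outside it, the Laplace transform of the kernel difference is $-\tau K_0(\sqrt z\rho)^2$, where $I_0-\tau K_0$ is the solution that satisfies the wall conditions.

Let $\chi$ be the positive wall solution at $z=0$. The function $\rho\chi'$ is nonnegative and nondecreasing. For $\rho\ge2l$, therefore, $\chi$ is constant if $\eta=0$. If $\eta=1$, it is proportional to $\ln(\rho/\ell)$, where $\ell/l$ is a positive constant of the wall. Matching at $\rho=2l$ gives, for small $|z|l^2$,

$$\tau=\frac{2\eta}{\ln(1/z\ell_*^2)}+O(|z|^{1/2}l),\qquad \ell_*=\tfrac12e^{\gamma_E}\ell .$$

Also $\int_0^\infty x^{2n-1}K_0^2\,dx=1/(n+1)$ for $n=1,2$.

Invert the transform along the rays $\arg z=\pm3\pi/4$, joined by an arc $|z|=1/t$. The part $|z|>u^{1/2}/t$ is negligible, since the resolvent kernels are polynomially bounded there. On the rest, expand $\tau$ in powers of $1/\ln u$. Expression (4.4) becomes $-2\eta t^{n-1}/[(n+1)\ln u]$, followed by higher powers of $1/\ln u$. Thus

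$$\begin{aligned}f_0&=\frac16-\frac{\eta}{\ln u}-\frac{\eta d_0}{\ln^2u}+O(\ln^{-3}u),\qquad f_1=\frac1{30}+O(u^{-1/4}),\\ f_2&=\frac2{15}-\frac{2\eta}{3\ln u}-\frac{\eta d_2}{\ln^2u}+O(\ln^{-3}u),\end{aligned}\tag{4.5}$$

with constants $d_0,d_2$ that depend only on the wall.

Removing the loops in $\mathcal W$ amounts to placing a Dirichlet wall at $2l$. The case $n=1$ of the same calculation therefore gives

$$\mathbf m_{t,l}[\mathcal W]+\mathbf m_{t,0}[\mathcal W]=O(1/\ln u). \tag{4.6}$$

## 5. Short Loops

We now show that for $0<t\le1$

$$\sigma_l(t)=\frac{A}{4\pi t}f_0(u)+F(u)+r_l(t), \tag{5.1}$$

$$F=\frac1{4\pi}\int_H\Big[\Big(\frac{R_H}6-V-2a-2b\Big)f_0-2af_1+bf_2-(a+b)f_3\Big], \tag{5.2}$$

$$|r_0(t)|\le Ct,\qquad |r_l(t)-r_0(t)|\le\frac{Ct}{[\ln(2+u)]^{9/10}}+Ce^{-c/t}. \tag{5.3}$$

Choose the collar so small that $N^2\geq\rho^2/2$ in it. Loops not contained in the collar contribute $O(e^{-c/t})$, for the following reasons.

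If such a loop stays in $\rho\ge\rho_0/2$, then $T\le Ct$, and (3.1) and (3.3) apply. Otherwise it crosses the region $\rho_0/2<\rho<\rho_0$. A smooth step function across this region then changes by at least $1/2$ on one half of the loop. Along the diffusion this function has bounded drift and diffusion coefficient, so the probability is $O(e^{-c/t})$. The other half is bounded by (3.1).

Inside the collar, conjugate $P_l$ by $J^{1/2}$, where $J=N\sqrt{\gamma_\rho}/(\rho\sqrt{\gamma_0})$. This does not change the loop measure. The operator becomes the radial operator of Section 4 plus an elliptic operator $D(\rho)$ on $H$. The coefficients of $D$ are smooth in $\rho^2$, its principal symbol is $\gamma_\rho^{AB}p_Ap_B$, and

$$D(0)=-\Delta_H+V+2(a+b).$$

For finite $q$, the Robin parameter acquires the addition $j(y)=\frac l2\partial_\rho\ln J=(a+b)l^2+O(l^4)$.

The loop measure therefore factorizes. One first chooses a radial loop with the measure $\mathbf m_{t,l}$. One then chooses a loop $y_s$ on $H$ for the time-dependent operator $D(\rho_s)$, and includes the weight $\exp(-\int j(y_s)\,dL_s)$.

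Uniformly over radial loops in the collar, the diagonal of the transverse evolution kernel is

$$\frac1{4\pi t}\Big[1+b\,\overline{\rho^2}+t\Big(\frac{R_H}6-V-2a-2b\Big)+O\big((t+\rho_*^2)^2\big)\Big]. \tag{5.4}$$

To see this, construct the usual symbol parametrix, starting from $\exp(-p_Ap_B\int\gamma^{AB}_{\rho_s}ds)$. The recursion contains only $y$-derivatives and time integrals of the coefficients, so its bounds do not depend on the regularity of $\rho_s$. Terms odd in $p$ vanish on the diagonal. Duhamel's formula and the maximum principle bound the remainder.

The leading term is the inverse square root of the determinant of the time average of $\gamma^{AB}$, divided by $\sqrt{\gamma_0}$. It equals $1+b\,\overline{\rho^2}+O(\rho_*^4)$. The coefficient of $t$ differs by $O(\rho_*^2)$ from the ordinary heat coefficient of $D(0)$. This proves (5.4).

Apply (5.4) to a shifted radial loop. It shows that each $y_s$ has the density $(4\pi t)^{-1}[1+O(t+\rho_*^2)]$. Moreover,

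$$T=T_0+\int_0^t\big[-2a(y_s)+O(\rho_*^2)\big]ds .$$

Expand $\Phi(T)\exp(-\int j\,dL)$ to first order and integrate over the transverse loops. The result, multiplied by $4\pi t$, is

$$A\Phi+\Phi\int_H\Big[t\Big(\frac{R_H}6-V-2a-2b\Big)+b\,\overline{\rho^2}-(a+b)l^2L\Big]-2t\Phi'\int_Ha+\mathcal E,$$

where $\Phi$ and $\Phi'$ are evaluated at $T_0$. Since $T\le2T_0$, (3.3) gives

$$|\mathcal E|\le C(t+\rho_*^2+l^2L)^2\,e^{Cl^2L-1/T_0}.$$

Integrate over radial loops. By (4.2), the explicit terms may be integrated over all radial loops at a cost $O(e^{-c/t})$. This gives (5.1) and (5.2).

For small $l$, (4.2) and $l\le\rho_*$ also give $\mathbf m[|\mathcal E|]\le Ct^2$ and $\mathbf m[|\mathcal E|^{10}]\le Ct^{20}$. Outside $\mathcal W$, both the measure and $\mathcal E$ coincide with those at $l=0$. Hölder's inequality on $\mathcal W$ and (4.6) now prove (5.3).

Substituting (4.5) into (5.2) and using (2.3), we find

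$$F(u)=\mathcal B-\frac{\eta\,\mathcal C}{\ln u}-\frac{\eta\,\mathcal D}{\ln^2u}+O(\ln^{-3}u), \tag{5.5}$$

$$\mathcal D=\frac1{4\pi}\int_H\Big[\Big(\frac{R_H}6-V-2a-2b\Big)d_0+b\,d_2\Big].$$

At $l=0$ we obtain $\sigma_0=A/24\pi t+\mathcal B+O(t)$. This agrees with the known conical heat coefficients [15].

## 6. Long Loops

Put $\epsilon=1/\ln(1/\ell)$ if $\eta=1$, and $\epsilon=0$ if $\eta=0$. Then $\epsilon=\eta/\lambda+O(\lambda^{-2})$. We show that for all $t>0$

$$\sigma_l(t)=\sigma_0(t)-2\pi\epsilon\,t\,k(t)+O\big((\epsilon^2+l^c)\,t^{-5}e^{-ct}\big). \tag{6.1}$$

Logarithmic shifts of individual eigenvalues by thin obstacles are well known [16]. Here we need an estimate for the whole trace.

**The resolvent.** Choose $\psi(\rho)$ equal to $\ln\rho$ near $H$, smooth elsewhere, and zero outside the collar. Normalize the solution $\chi$ of Section 4 so that it equals $1+\epsilon\psi$ just outside $\rho=2l$, and continue it by this formula. In the layer, $|\chi|+l|\chi'|\le C$.

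Let $f$ be $\theta$-independent with $\|f\|_2=1$, and put $v=\mathcal R_0f$. Elliptic regularity on $M$ bounds $v$ in $H^2$. Hence it bounds $v$ in every $L^p$ with $p<\infty$, and $\nabla v$ in $L^4$. It also bounds $\rho^{-1}\partial_\rho v$ in $L^2$ near $H$, because up to $O(|\nabla v|)$ this is the $\theta\theta$ component of the Hessian.

Define, pointwise off $H$,

$$Yf=(P+E)(\psi v)=\psi f-2\psi'\partial_\rho v-v\Delta\psi .$$

Off $H$ the function $\Delta\psi$ is bounded, so $Y$ is bounded from $L^2$ to $L^{3/2}$.

For $\rho>2l$ we have $(P_l+E)(\chi v)=f+\epsilon Yf$. In the layer, the equation for $\chi$ gives

$$(P_l+E)(\chi v)=\chi f-2\chi'\partial_\rho v-v\chi'\partial_\rho\ln J,$$

which is bounded in $L^2$. The region $\rho<2l$ has volume $O(l^2)$. By Hölder's inequality, both this expression and $f+\epsilon Yf$ are $O(l^c)$ in $L^{4/3}$ there.

The function $\chi v$ violates the Robin condition by a term proportional to $\chi\,\partial_\rho v$. For a test function $\varphi$, extended by reflection,

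$$\Big|\int_{\rho=l}\varphi\,\partial_\rho v\Big|=\Big|\int_{\rho<l}(\varphi\Delta v+\nabla\varphi\cdot\nabla v)\Big|\le Cl^{1/2}\|\varphi\|_{H^1}.$$

For $q=\infty$ there is no violation. The Sobolev inequality now gives $\chi v=\mathcal R_l(f+\epsilon Yf)+O(l^c)$ in $L^4$. Equivalently,

$$\mathcal R_l-\mathcal R_0=\epsilon(\psi\mathcal R_0-\mathcal R_lY)+O(l^c)\quad\text{as maps }L^2\to L^4. \tag{6.2}$$

By duality, $\mathcal R_l-\mathcal R_0$ is $O(\epsilon+l^c)$ from $L^{4/3}$ to $L^2$. Substituting this back into (6.2), we obtain in the $L^2$ operator norm

$$\mathcal R_l-\mathcal R_0=\epsilon X+O(\epsilon^2+l^c),\qquad X=\psi\mathcal R_0-\mathcal R_0Y. \tag{6.3}$$

Let $\phi_j$ be a normalized eigenfunction of $P_0$ with eigenvalue $e_j$. As a distribution, $\Delta\psi$ contains the term $2\pi\delta_H$. Green's identity therefore gives

$$\langle\phi_j,X\phi_j\rangle=-\frac{2\pi}{(e_j+E)^2}\int_H\phi_j^2 . \tag{6.4}$$

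**The trace.** Write $e^{-tP_l}=\Xi(\mathcal R_l)$, with $\Xi(x)=e^{-t(1/x-E)}$. Put $Z=\mathcal R_l-\mathcal R_0$. Along the segment $\mathcal R_0+sZ$, $0\le s\le1$, the eigenvalues $x_i$ lie in $[0,(E+c)^{-1}]$, and $\sum x_i^3\le C$ by (3.1). On this interval,

$$|\Xi'|+|\Xi''|\le Ct^{-5}e^{-ct}x^3.$$

Consequently,

$$\Big|\frac{d^2}{ds^2}{\rm Tr}\,\Xi(\mathcal R_0+sZ)\Big|=\Big|\sum_{i,j}\frac{\Xi'(x_i)-\Xi'(x_j)}{x_i-x_j}|Z_{ij}|^2\Big|\le Ct^{-5}e^{-ct}\|Z\|^2 .$$

By (6.3) and (6.4), the first derivative at $s=0$ is

$$-2\pi\epsilon t\sum_je^{-te_j}\int_H\phi_j^2,$$

up to the error in (6.1). The sum equals $k(t)$, because modes that depend on $\theta$ vanish on $H$. This proves (6.1) with $\Phi$ replaced by 1.

**The remaining part.** By (3.3), it suffices to bound $\mathbb M[e^{-T/2};\mathcal W]$ for both measures. Take a smooth positive function $\zeta$ equal to $\rho^{-1/2}$ near $H$. It satisfies $\Delta\zeta\le(\frac12N^{-2}+C)\zeta$. Hence $\zeta e^{-T/2-Cs}$ is a supermartingale until the path reaches $2l$.

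Stop at that time and bound the other half of the loop by (3.1). This gives

$$\mathbb M[e^{-T/2};\mathcal W]\le Cl^{1/2}t^{-2}e^{Ct}.$$

The same quantity is at most the total mass, which is $O(t^{-2}e^{-ct})$. A weighted geometric mean of the two bounds is $O(l^ct^{-2}e^{-ct})$. This completes the proof of (6.1).

## 7. Finite Part of the Statistical-Mechanical Entropy

Split the integral (3.5) at $t_1=\lambda^{-1/6}$. Use (5.1) below $t_1$ and (6.1) above it.

The integral of $r_l-r_0$ is $O(t_1\lambda^{-9/10})$. The integral of the error in (6.1) is $O(\lambda^{-2}t_1^{-5})$. Both are $o(\lambda^{-1})$, and we omit such terms below. Four contributions remain.

By (4.5), the area term gives

$$\alpha\frac A{l^2}-\frac A{48\pi t_1}+\frac{\eta A}{16\pi\lambda t_1},\qquad \alpha=\frac1{8\pi}\int_0^\infty\frac{f_0(u)}{u^2}du. \tag{7.1}$$

By (5.5), the curvature term gives

$$\mathcal B\lambda+\frac{\mathcal B}2\ln t_1-\frac{\eta\,\mathcal C}2\ln\lambda-\frac{\eta\,\mathcal C\ln t_1}{4\lambda}+\mathcal I_0+\frac{\eta\,\mathcal I_1}\lambda, \tag{7.2}$$

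where $\mathcal I_1=\mathcal D/4$ and

$$\mathcal I_0=\lim_{\lambda\to\infty}\Big[\frac12\int_0^{e^{2\lambda}}F(u)\frac{du}u-\mathcal B\lambda+\frac\eta2\,\mathcal C\ln\lambda\Big].$$

By (5.2) and (2.3), both are local integrals of the stated form.

The integrals of $r_0$ below $t_1$ and of $\sigma_0$ above $t_1$ add up to

$$S^{con}+\frac A{48\pi t_1}-\frac{\mathcal B}2\ln t_1. \tag{7.3}$$

Finally, the ordinary heat expansion is $k(t)=A/16\pi^2t^2+\mathcal C/4\pi t+O(1)$. The term with $k(t)$ in (6.1) therefore gives

$$-\frac{\pi\eta}\lambda\int_H\langle\phi^2\rangle-\frac{\eta A}{16\pi\lambda t_1}+\frac{\eta\,\mathcal C\ln t_1}{4\lambda}. \tag{7.4}$$

In the sum of (7.1)–(7.4), every term containing $t_1$ cancels. The result is (2.8). ∎

## 8. Thermodynamical Entropy

We now pass to the canonical ensemble in a cavity [17]. Let $g_\beta$ be a smooth family of regular metrics (2.1) that solve

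$$\mathcal G_{\mu\nu}\equiv G_{\mu\nu}+\Lambda g_{\mu\nu}=0.$$

The induced metric on $B$ is $\beta^2N_B^2d\theta^2+\gamma_B$, with $N_B$ and $\gamma_B$ fixed. As in [2], the renormalized higher-curvature couplings are set to zero, and

$$S_1^{TD}={\rm FP}\,\Big(\beta\frac d{d\beta}-1\Big)W[g_\beta],\qquad W=-\frac12\int_{t_0}^\infty\frac{dt}t\,{\rm Tr}\,e^{-tP}. \tag{8.1}$$

We show that

$$S_1^{TD}=\frac{\delta A}{4G}+S^{con}-2\pi\xi\int_H\langle\phi^2\rangle . \tag{8.2}$$

This relation is known from formal variations over conical metrics [3, 7]. We derive it at fixed $t_0$, where all sources are smooth, in order to fix its finite terms in the scheme of (2.8).

Define $\mathcal T^{\mu\nu}$ by $\delta W=\frac12\int\mathcal T^{\mu\nu}\delta g_{\mu\nu}$. Write

$$\beta\,\partial_\beta g_\beta=\mathsf e+\mathsf k,\qquad \mathsf e=2N^2d\theta^2 .$$

Both pieces are bounded and solve the linearized Einstein equations off $H$. The piece $\mathsf k$ leaves the induced metric of $B$ unchanged.

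For a normalized real eigenfunction $\phi$ of $P$ with eigenvalue $e$, a smooth variation gives

$$\delta e=\int\Big[-\nabla^\mu\phi\nabla^\nu\phi+\tfrac12g^{\mu\nu}\big(|\nabla\phi|^2+(V-e)\phi^2\big)+\xi\big(\nabla^\mu\nabla^\nu-g^{\mu\nu}\Delta-R^{\mu\nu}\big)\phi^2\Big]\delta g_{\mu\nu}.$$

There are no terms on $B$, because $\phi^2$ vanishes there to second order. Summing with the weight $\int_{t_0}^\infty e^{-te}dt$ gives $\mathcal T^{\mu\nu}$.

Contract this expression with $\mathsf e$. The middle term integrates to zero, since $\mathsf e$ has constant trace. For a $\theta$-independent function $U$ vanishing to second order on $B$,

$$\int_M\mathsf e_{\mu\nu}(\nabla^\mu\nabla^\nu-g^{\mu\nu}\Delta-R^{\mu\nu})U=4\pi\int_\Sigma(U\Delta_hN-N\Delta_hU)=-4\pi\int_HU .$$

Applying this to the diagonal of the heat kernel and using (2.6), we get

$$\frac12\int\mathcal T^{\mu\nu}\mathsf e_{\mu\nu}-W=\frac12\int_{t_0}^\infty\sigma_0\frac{dt}t-2\pi\xi\int_{t_0}^\infty k\,dt. \tag{8.3}$$

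The piece $\mathsf k$ gives the shift of the area. Let $\hat g$ be a smooth static solution of the back-reaction equation $\mathcal G'[\hat g]=-8\pi G\,\mathcal T$ that leaves the induced metric of $B$ unchanged. Here the prime denotes linearization. Let $\delta A$ be the resulting change of the area.

Following [17], consider the reduced action

$$I_c=-\frac1{8G}\int_\Sigma N(R_h-2\Lambda)-\frac1{4G}\int_{\Sigma\cap B}N K,$$

where $K$ is the trace of the extrinsic curvature of $\Sigma\cap B$ in $\Sigma$. Keep the boundary metric fixed and $N|_H=0$, but allow $\kappa=|\nabla N|_H$ to vary. Integration by parts gives

$$\delta I_c=\frac1{16\pi G}\int_M\mathcal G^{\mu\nu}\delta g_{\mu\nu}+\frac1{4G}\int_H\kappa\,\delta(dA).$$

On the background $\kappa=1$. Its variation is $0$ along $\hat g$ and $-1$ along $\mathsf k$. Also $\mathcal G'[\mathsf k]=0$. Equality of the mixed second derivatives of $I_c$ along $\mathsf k$ and $\hat g$ therefore gives

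$$\frac12\int\mathcal T^{\mu\nu}\mathsf k_{\mu\nu}=-\frac1{16\pi G}\int\mathsf k_{\mu\nu}\,\mathcal G'[\hat g]^{\mu\nu}=\frac{\delta A}{4G}. \tag{8.4}$$

Adding (8.3) and (8.4) and taking finite parts proves (8.2), where $\delta A$ now denotes the renormalized shift. The existence of $\hat g$ is needed only to interpret the left side of (8.4) as an area. Without it, (8.2) holds with the finite part of that integral in place of $\delta A/4G$.

Subtracting (2.8) from (8.2) gives (1.3). In particular, for every wall,

$$S^{TD}=\frac{A+\delta A}{4G}-2\pi\xi\int_H\langle\phi^2\rangle+\lim_{l\to0}\big[S^{SM}(l)-S^{loc}(l)\big]. \tag{8.5}$$

## 9. What Depends on Planckian Scales

Equation (8.5) is the four-dimensional counterpart of the subtraction formula of [3]. The subtracted term involves only five horizon integrals, those of $1,V,R,R_{ii}$ and $R_{ijij}$. If two black holes share these integrals, the difference of their mode sums has a finite limit, and that limit is the same for all walls.

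The Rindler entropy alone is not a sufficient subtraction. For a massless minimally coupled field, $\mathcal B=1/45$ for a Schwarzschild black hole. It is $0$ for Rindler space times a flat torus, and $1/18$ for Rindler space times a sphere. With either reference space the difference of the entropies diverges logarithmically.

The area coefficient depends on the wall, and for the brick wall it is not the WKB value. Scaling in (7.1) gives

$$\alpha=\frac1{8\pi}\mathbf m_{1,0}\big[(\min_s\rho_s^2)\,\Phi(T_0)\big].$$

For loops of unit duration, $\min\rho_s^2<1/T_0$ almost surely. Equations (4.3) and (3.4) then give

$$\alpha<\frac1{8\pi}\cdot\frac1{45}=\frac1{360\pi}.$$

Thus 't Hooft's coefficient is a strict upper bound, in line with the discrepancy reported in [11].

The $1/\lambda$ term in (2.8) is of a different kind. Its coefficient is the same for every wall with $\eta=1$, and it cannot be absorbed into any local horizon term.

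Take a massless field around a Schwarzschild black hole of radius $r_+$, in a cavity of radius $r_B$. Only the static part of the Green function survives on the horizon, and its radial modes are Legendre functions of $x=2r/r_+-1$ [18]. The Dirichlet condition at $x=x_B$ replaces $Q_n(x)$ by $Q_n(x)-P_n(x)Q_n(x_B)/P_n(x_B)$. It therefore adds

$$-\frac1{8\pi^2r_+^2}\sum_{n\ge0}(2n+1)\frac{Q_n(x_B)}{P_n(x_B)}$$

to $\langle\phi^2\rangle$ on $H$. Comparing Dirichlet and Neumann walls, we find

$$S^{SM}_{\rm D}-S^{SM}_{\rm N}=(\text{terms independent of }r_B)+\frac1{2\lambda}\sum_{n\ge0}(2n+1)\frac{Q_n(x_B)}{P_n(x_B)}+o(\lambda^{-1}). \tag{9.1}$$

The sum is positive and varies with $r_B$. The response of $S^{SM}$ to a motion of the distant cavity thus depends on the boundary condition at the Planckian distance, and this dependence decays only logarithmically. For a solar mass, with $\mu^{-1}=r_+$ and $l$ the Planck length, $\lambda\approx88$.

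To conclude, Frolov's cancellation holds in four dimensions, including the finite terms, for all the walls (2.4). It is not purely a cancellation of local terms: at order $1/\lambda$, $\Delta S$ must also remove the nonlocal quantity $\int_H\langle\phi^2\rangle$. The proof covers free scalar fields on static non-extremal backgrounds. Rotation, gauge fields, gravitons and interactions are not treated.
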